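\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,braket,slashed,tikz}
\usetikzlibrary{decorations.pathmorphing}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Tr}{\mathop{\mathrm{Tr}}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\title{A target-dependent Wilson-line divergence and a convergent
definition of unintegrated parton densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An unintegrated parton density with a space-like Wilson line of length
$L$ is usually divided by the square root of a vacuum Wilson loop, on the
conjecture that the ratio has a limit as $L\to\infty$. I determine the
large-$L$ behavior of the ratio, to all orders of regulated perturbation
theory, and non-perturbatively for lattice correlation functions with
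non-degenerate ground states. The conjecture holds for flavor non-singlet
densities, but it is false in general. Forward scattering of the target
on the Wilson line leaves a term linear in $L$. I calculate its leading
coefficient, which is of order $\alpha_s^2$ for the equal-time density
with $\gamma^z$ and of order $\alpha_s^3$ for Collins's original
definition. I then give a modified definition, and prove that it
converges exponentially for every flavor and Dirac structure.
\end{abstract}

\section{Introduction}

Cross sections that are sensitive to parton transverse momentum are
expressed in terms of unintegrated parton densities. These are now being
calculated from their operator definitions, so it matters whether the
limits in the definitions exist.

A space-like Wilson line removes the rapidity divergences, but it brings
a divergence of its own as its length $L$ goes to infinity. Collins
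\cite{Collins:2008} conjectured that the dependence on $L$ is the same
exponential as for a Wilson loop in the vacuum, and he proposed to divide
by the square root of a loop of length $2L$. He left the proof open. The
prescription has since become the standard one in lattice calculations.

This paper shows that the length dependence does exponentiate, but that
the exponent depends on the target. As a result, Collins's ratio is a
constant plus a term linear in $L$, up to exponentially small
corrections. A symmetry often forbids the linear term, and then his
conjecture is proved. For the unpolarized density of a single flavor, as
he defined it, the term is present and the limit does not exist. One
further subtraction, Eq.\ (\ref{eq:new}) below, gives convergence in all
cases.

There are two derivations. One is for an on-shell target, to all orders
of perturbation theory with a gluon mass. The other is for lattice QCD at
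any coupling, with hadron sources at fixed Euclidean times. In both, the
limit $L\to\infty$ is taken at fixed UV cutoff.

\section{Unintegrated pdf with Wilson loop factor}

\subsection{Definition}

Let $n$ be the direction of the Wilson line, with $n^2=-1$. We write the
separation of the quark fields as $w=\zeta n+b$, with $b\cdot n=0$, and
we take $b$ to be space-like and non-zero. There is then a frame in which
$n$ points along the $z$ axis and the whole operator lies at time zero.
The operator is
\begin{equation}
  O_L=\overline\psi_j(w/2)\,\Gamma\,U_L\,\psi_j(-w/2).
\end{equation}
The Wilson line $U_L$ is a staple. It runs from $-w/2$ along $n$ to
$z=L$, makes a straight jog by $b$, and returns to $w/2$. We denote by
$W_{2L}$ the rectangular Wilson loop of length $2L$ and width $b$, traced
and divided by the number of colors $N$.

For any operator $X$ we define
\begin{equation}
\label{eq:av}
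  \av{X}_0=\braket{0|X|0},\qquad
  \av{X}_1=\braket{P|X|P}-\braket{P|P}\av{X}_0 ,
\end{equation}
with relativistically normalized states. Thus $\av{X}_1$ is the sum of
the graphs in which the target is connected to the operator, including
those where it is connected only to the Wilson line. Collins's parton
density is, up to normalization, the Fourier transform in $w$ of the
$L\to\infty$ limit of
\begin{equation}
\label{eq:ratio}
  R(L)=\frac{\av{O_L}_1}{\sqrt{\av{W_{2L}}_0}} .
\end{equation}
(He measures $L$ from one of the quark fields. This shifts $L$ by
$\zeta/2$ in the numerator and has no effect on convergence.)

Two choices of $w$ and $\Gamma$ are of interest. The \emph{light-front}
choice of \cite{Collins:2008} has $w^+=0$ and $\Gamma=\gamma^+$. Here $b$
is space-like when $|\zeta|=|n^+w^-|<w_T$, which includes any fixed $w$
with $w_T\neq0$ once $n$ is close enough to the light cone. The
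\emph{equal-time} choice \cite{Ji:2018,Ji:2019} has the target moving
along $z$, with $w^0=0$ and $\Gamma=\gamma^z$ or $\gamma^0$. Here $b$ is
space-like for all $\zeta$.

\subsection{What is known about the limit}

The cancellation in Eq.\ (\ref{eq:ratio}) has been verified at one loop,
e.g., \cite{Ji:2018,Spanoudes:2024,Chay:2026}. For the vacuum loop, both
the exponentiation of graphs \cite{Gatheral} and the spectral
representation, e.g., \cite{Pobylitsa}, are well known. That the
numerator behaves in the same way is inferred from the picture of a
static quark-antiquark pair \cite{Ji:2019,Chay:2026}; I know of no proof.
The all-orders factorization of Ebert, Schindler, Stewart and Zhao
\cite{Ebert:2022} takes the corresponding limit to exist for every flavor
and for gluons. Lattice calculations use the loop factor for non-singlet
quarks, e.g., \cite{Tan:2026}, and have now been extended to gluons
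\cite{Avkhadiev:2026}.

Other definitions avoid the long space-like dipole, by combining a
light-like Wilson line with soft factors \cite{Collins:2011}, or by
pointing the two lines in different directions \cite{Li:2014}. They are
not the subject of this paper.

\subsection{Vacuum and target treated together}

It is convenient to introduce a formal parameter $\eps$ with $\eps^2=0$,
and to write
\begin{equation}
  \av{X}_\eps=\av{X}_0+\eps\av{X}_1 .
\end{equation}
This is the expectation value in a dilute beam of targets, to first order
in the density. The property to be proved in the next two sections is
\begin{subequations}
\label{eq:exp}
\begin{align}
  e^{LV_\eps}\av{O_L}_\eps&=\Phi_\eps+O(e^{-\kappa L}),\\
  e^{2LV_\eps}\av{W_{2L}}_\eps&=Z_\eps+O(e^{-\kappa L}),
\end{align}
\end{subequations}
with $\kappa>0$. The quantities $V_\eps=V_0+\eps V_1$,
$\Phi_\eps=\Phi_0+\eps\Phi_1$ and $Z_\eps=Z_0+\eps Z_1$ are independent of
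$L$, and \emph{the same} $V_\eps$ occurs in both lines. Here $V_0$ is the
static potential, and $V_1$ is its shift due to the target.

\section{Length dependence to all orders}
\label{sec:pert}

We use Feynman gauge and, as in \cite{Collins:2008}, give the gluon a
mass $m_g$. Some infra-red regulator is unavoidable, since otherwise
$V_0$ itself diverges at three loops \cite{ADM}. The quarks are massive,
and $m_0$ denotes the smallest mass in the theory. The target is an
on-shell quark of any flavor, with mass $M$, averaged over color. For a UV
cutoff, we replace each Euclidean denominator by
\begin{equation}
\label{eq:cutoff}
  \frac{1}{k^2+m^2}\ \to\ \int_{1/\Lambda^2}^\infty \dd\alpha\,
  e^{-\alpha(k^2+m^2)} .
\end{equation}
Masses are pole masses, and counterterms are treated as vertices.

I will show that \emph{Eq.\ (\ref{eq:exp}) holds for the coefficient of
every power of the coupling $g$, for any}
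\begin{equation}
\label{eq:kappa}
  \kappa<\eta m_0,\qquad \eta^2=1-\frac{M^2}{(M+m_0)^2}.
\end{equation}
This rate is independent of the order, of the cutoff and of the target
momentum, although the constants in the error terms are not.

\subsection{Bound on a connected graph}

If we erase the Wilson line from a graph, the graph falls into connected
\emph{components}. A component has external points $x_1,\dots,x_\nu$ on
the staple, and it has zero, one or two amputated target legs. Let $I$ be
its value and $D$ the largest distance between the $x_i$. We need the
bound
\begin{equation}
\label{eq:bound}
  |I(x_1,\dots,x_\nu)|\le \text{const}\times e^{-\kappa D}.
\end{equation}
The difficulty is that the Euclidean target momentum $p$ is complex, with
$p_4=iE$ and $p^2=-M^2$. We handle this by the electrical-network method
of majorizing Feynman graphs \cite{Nakanishi}.

In coordinate space, Eq.\ (\ref{eq:cutoff}) makes each line $l$ a
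Gaussian, $(4\pi\alpha_l)^{-2}\exp[-(\Delta u_l)^2/4\alpha_l-\alpha_lm_l^2]$,
where $\Delta u_l$ is the separation of its ends. Integration over the
internal vertices gives
\begin{equation}
\label{eq:alpha}
  I=\int\prod_l\dd\alpha_l\;\mathcal P\,
  \exp\Big(-\sum_l\alpha_lm_l^2-\frac Q4-p^2\rho+ip\cdot Y\Big).
\end{equation}
Here $Q$ is the minimum of $\sum_l(\Delta u_l)^2/\alpha_l$ over the
positions of the internal vertices, and $Y$ is a real linear combination
of the $x_i$. To describe $\rho$, regard line $l$ as a resistor
$\alpha_l$, and join all the $x_i$ into one ground node. Then $\rho$ is
the resistance between the two vertices that carry the target legs. With
one leg it is the resistance from that vertex to ground, and with no leg
it is zero.

Put $\bar\alpha=\sum_l\alpha_l$. Since $\alpha_l\ge1/\Lambda^2$, the
factor $\mathcal P$, which collects the determinant and the numerators,
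is bounded by a polynomial in $\bar\alpha$ and $D$. All the $x_i$ are at
time zero, so $p\cdot Y$ is real. The Schwarz inequality, applied along a
path between the two most distant points, gives $Q\ge D^2/\bar\alpha$.

It remains to bound $\rho$. A leg attached directly to a quark field of
the operator is just a plane wave, and needs no discussion. Otherwise,
consider any cut of the network that separates the two terminals. The
side that does not contain the ground node has exactly one target leg. By
flavor conservation, the cut therefore includes a line of mass $M$. It
includes at least one more line, for otherwise that side would be a self
energy on an amputated leg. So every cut has total mass at least $M+m_0$.

By the max-flow min-cut theorem, there is then a unit current between the
terminals with $|j_l|\le m_l/(M+m_0)$ in every line. By Thomson's
principle, the resistance is the minimum of $\sum_l\alpha_lj_l^2$ over
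unit currents. Hence $M^2\rho\le(1-\eta^2)\sum_l\alpha_lm_l^2$, and the
real part of the exponent in Eq.\ (\ref{eq:alpha}) is at most
\begin{equation}
  -\eta^2m_0^2\,\bar\alpha-\frac{D^2}{4\bar\alpha}\ \le\ -\eta m_0D .
\end{equation}
An arbitrarily small fraction of the left-hand side suffices to control
$\mathcal P$ and the $\alpha$ integrals, and the rest gives Eq.\
(\ref{eq:bound}). The same estimate justifies the continuation of Eq.\
(\ref{eq:alpha}) from real $p$ to the mass shell. It also survives small
complex shifts of the $x_i$, so that $I$ is analytic in them.

\subsection{Exponentiation}

We now cut the staple into independent pieces, as in the renewal argument
for Ornstein-Zernike behavior in statistical mechanics, e.g., \cite{OZ}.
To each component we assign its span, which is the smallest interval of
$z$ that contains its external points. We add the two sets
$(-\infty,|\zeta|/2]$ and $\{L\}$, and call the connected pieces of the
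union \emph{blocks}. The spans in a block cover it, apart from the added
sets. So by Eq.\ (\ref{eq:bound}) the weight of a block falls
exponentially with its length, the integrals over positions inside it
giving only powers. In particular, configurations with a single block
contribute $O(e^{-\kappa L})$.

Any other configuration has a near block ending at $z=r$, a far block
starting at $z=L-s$, and $q\ge0$ middle blocks of lengths
$t_1,\dots,t_q$. Path ordering on the long sides is ordering in $z$, so
the blocks multiply as operators on the color space $N\otimes\bar N$ of
the two lines. If the two target legs are in different components, flavor
conservation puts a quark field of the operator in each, and both belong
to the near block. Every component in the other blocks is invariant under
translations and under global color rotations. The far block therefore
supplies an invariant vector in $N\otimes\bar N$, and the middle blocks
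map invariant vectors to invariant vectors. Such a vector is unique up to
a factor, so \emph{each block acts as a number}.

Summing over the contents of the blocks gives weights $\dd\phi(r)$,
$\dd\chi(s)$ and $\dd B(t)$ that do not depend on $L$. A block that
contains the target is given a factor $\eps$, and then $\eps^2=0$ ensures
that the target is used at most once. The $q+1$ gaps between the blocks
have total length $u=L-r-s-\sum_it_i$. Integrating over them, we find
\begin{equation}
\label{eq:blocks}
  \av{O_L}_\eps=\sum_{q\ge0}\int\dd\phi(r)\,\dd\chi(s)
  \prod_{i=1}^q\dd B(t_i)\;\frac{u^q}{q!}\,\theta(u>0)
  +O(e^{-\kappa L}).
\end{equation}
Since $B=O(g^2)$, the sum is finite at each order. When $u<0$ the block
lengths add up to more than $L$, so dropping the step function costs only
$O(e^{-\kappa L})$.

Next we write $u^q=\partial_\lambda^qe^{\lambda u}|_{\lambda=0}$, and use
the Laplace transforms $B(\lambda)=\int\dd B(t)\,e^{-\lambda t}$, etc.
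Lagrange's inversion formula sums the series:
\begin{equation}
\label{eq:lagrange}
  \sum_{q\ge0}\frac{1}{q!}\,\partial_\lambda^q
  \Big[e^{\lambda L}\phi(\lambda)\chi(\lambda)B(\lambda)^q\Big]_{\lambda=0}
  =e^{\lambda_*L}\,\frac{\phi(\lambda_*)\chi(\lambda_*)}{1-B'(\lambda_*)},
  \qquad \lambda_*=B(\lambda_*).
\end{equation}
For the loop, $L$ is replaced by $2L$, and $\phi$ by the weight
$\bar\chi$ of the second jog. The middle blocks are the same. This proves
Eq.\ (\ref{eq:exp}), with
\begin{equation}
\label{eq:constants}
  V_\eps=-\lambda_*,\qquad
  \Phi_\eps=\frac{\phi\,\chi}{1-B'}\bigg|_{\lambda_*},\qquad
  Z_\eps=\frac{\bar\chi\,\chi}{1-B'}\bigg|_{\lambda_*}=1+O(g^2).
\end{equation}
Here and below, powers of $L$ in an error term are absorbed by lowering
$\kappa$ slightly.

\section{Length dependence beyond perturbation theory}
\label{sec:lattice}

The same result holds with exact gauge invariance and a composite target.
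Consider lattice QCD with Wilson's action, at any coupling, and with
hopping parameters below $1/6$. The lattice is infinite in $z$, and has
any finite size in the other three directions. We take $b$ along an axis
and use lattice units.

L\"uscher \cite{Luscher} constructed a self-adjoint, positive transfer
matrix for this action, which commutes with gauge transformations. We
apply it in the $z$ direction. It is a compact operator, because its
kernel is continuous on a compact space of link variables and the fermion
Fock space has finite dimension. For the same reason, any observable
confined to a slab in $z$ is represented by a bounded operator. Let $T_0$
be the transfer matrix on gauge-invariant states, and $T_b$ that on
states with a static quark and antiquark at separation $b$.

We make one assumption, the usual one in extracting a static potential:
\emph{the largest eigenvalues of $T_0$ and $T_b$ are non-degenerate, and
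the jog has a non-zero matrix element between the two eigenvectors}. A
gap below each of these eigenvalues then follows from compactness.

The target is made by a gauge-invariant source $\bar H(z')$ and sink
$H(z)$, each of fixed thickness in $z$, at fixed Euclidean times on
either side of the staple. They carry a non-zero conserved flavor charge,
as for a nucleon or a charged pion. In place of Eq.\ (\ref{eq:av}) we have
the quantity that is measured in a simulation,
\begin{equation}
\label{eq:av.lat}
  \av{X}_1=\mathcal N\sum_{z,z'}e^{-iP_z(z-z')}
  \Big[\av{H(z)X\bar H(z')}_0-\av{H(z)\bar H(z')}_0\av{X}_0\Big],
\end{equation}
where the normalization $\mathcal N$ is independent of $X$. \emph{With
this definition, Eq.\ (\ref{eq:exp}) holds for some $\kappa>0$, and
$Z_0>0$.}

To prove it, normalize the largest eigenvalue of $T_0$ to unity, and call
that of $T_b$ $e^{-V_0}$. After multiplication by $e^{V_0L}$, a
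correlation function with $X=O_L$ is a chain of at most four slabs: the
near end, the jog, the source and the sink. Slabs that overlap are
merged, and only finitely many different slab operators result. Between
the slabs stand powers of $T_0$ or of $e^{V_0}T_b$. We write each $k$th
power as $\Pi+\Delta_k$, where $\Pi$ is the rank-one projector on the top
eigenvector and $\|\Delta_k\|\le e^{-\kappa k}$. A block is now a maximal
set of slabs joined by $\Delta$'s. Every term is a product of numbers,
one for each block, and each number falls exponentially with the length
of its block.

With no source and sink, this gives
$e^{V_0L}\av{O_L}_0=\Phi_0+O(e^{-\kappa L})$ at once. With them, we note
that the two top eigenvectors have the same flavor charges, because the
jog connects them, and that $O_L$ is neutral. So the source and the sink
must be in the same block. With $d=z-z'$, there are four cases.
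\begin{enumerate}
\item They form a block of their own outside the staple. Its weight is
  $u_0(d)=\av{H(z)\bar H(z')}_0$, and the other factors sum to
  $e^{V_0L}\av{O_L}_0$. This cancels the subtraction in Eq.\
  (\ref{eq:av.lat}), except at the $L+|d|+c$ positions where such a block
  would overlap the staple. Here $c$ is a constant.
\item They form a block of their own between the two ends. We call its
  weight $u_b(d)$. The other factors give $\Phi_0$, and there are
  $\max(L-|d|-c',0)$ positions.
\item They share a block with exactly one end. The weights are
  independent of $L$, and the sum over positions is a constant plus
  $O(e^{-\kappa L})$.
\item They share a block with both ends. The sum is $O(L^2e^{-\kappa L})$.
\end{enumerate}
Both $u_0$ and $u_b$ fall exponentially with $|d|$. So the total is
\begin{equation}
\begin{split}
  e^{V_0L}\av{O_L}_1&=\Phi_1-LV_1\Phi_0+O(e^{-\kappa L}),\\
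  V_1&=\mathcal N\sum_de^{-iP_zd}\,\big[u_0(d)-u_b(d)\big],
\end{split}
\end{equation}
where $\Phi_1$ collects the constants. This is the order-$\eps$ part of
the first line of Eq.\ (\ref{eq:exp}). The formula for $V_1$ makes no
reference to the ends, so the same argument gives the second line with
the same $V_1$. Finally, $Z_0$ is a positive multiple of the squared
modulus of the matrix element of the jog.

\section{Is the vacuum Wilson loop enough?}

Substituting Eq.\ (\ref{eq:exp}) in Eq.\ (\ref{eq:ratio}) gives, in both
settings,
\begin{equation}
\label{eq:main}
  \boxed{\;R(L)=\frac{\Phi_1-L\,V_1\Phi_0}{\sqrt{Z_0}}+O(e^{-\kappa L}).\;}
\end{equation}
Thus \emph{the limit exists if and only if $V_1\Phi_0=0$}.

\subsection{Cases where it is}

The factor $\Phi_0$ is a vacuum expectation value. It cancels in the
difference between two flavors of equal mass. It also vanishes when
$\Gamma$ is odd under the reflection of either Euclidean axis
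perpendicular to the staple. Of the sixteen Dirac structures, this leaves
only
\begin{equation}
\label{eq:four}
  1,\qquad \slashed n,\qquad \slashed b,\qquad \slashed n\,\slashed b .
\end{equation}
So Collins's conjecture holds for non-singlet densities. It also holds for
a single flavor with any of the other twelve structures, among them
$\gamma^\mu\gamma_5$ and the equal-time $\gamma^0$.

No such argument applies to $\gamma^z$ or $\gamma^+$. We now calculate
$V_1$ and $\Phi_0$ in the theory of Sec.\ \ref{sec:pert}, and find that
neither vanishes. The simplest divergent graph is shown in Fig.\
\ref{fig:graph}.

\begin{figure}
\centering
\begin{tikzpicture}[gl/.style={decorate,
    decoration={snake,amplitude=1.5pt,segment length=5pt}}]
  \draw[double] (0,0)--(7,0)--(7,1)--(0.6,1);
  \draw[thick] (0,0) to[bend left=70] (0.6,1);
  \fill (0,0) circle (2pt);
  \fill (0.6,1) circle (2pt);
  \draw[thick] (2,-1) node[left] {$P$} -- (5.5,-1) node[right] {$P$};
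  \draw[gl] (3.2,-1)--(3.2,0);
  \draw[gl] (4.3,-1)--(4.3,1);
  \node[below] at (0,0) {$\psi$};
  \node[above] at (0.6,1) {$\overline\psi$};
  \node[right] at (7,0.5) {$z=L$};
\end{tikzpicture}
\caption{The target scatters on the Wilson line (double line), while the
two quark fields are contracted with each other. The scattering can occur
anywhere along the line.}
\label{fig:graph}
\end{figure}

\subsection{Scattering of the target on the dipole}

Take an unpolarized target with $P=(E,0,0,P_z)$. One-gluon exchange
vanishes by color. So the lowest middle block that contains the target is
two-gluon exchange, and by Eq.\ (\ref{eq:constants}) $V_1$ is minus its
weight at $\lambda=0$. The integral over the relative $z$ of the two
attachments sets $k_z=0$ for the gluon momentum. For such $k$ the spin
average is
\begin{equation}
  \tfrac12\Tr\big[(\slashed P+M)\slashed n(\slashed P+\slashed k+M)
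  \slashed n\big]=4P_z^2+2P\cdot k .
\end{equation}
The forward Compton amplitude, summed over gluon color, is therefore
$-g^2C_F\tau$, with
\begin{equation}
  \tau=\frac{4P_z^2+2P\cdot k}{k^2+2P\cdot k}+(k\to-k)
      =\frac{8\,(M^2k_4^2-P_z^2k_T^2)}{k_E^4+4E^2k_4^2}.
\end{equation}
In the last form $k^0=ik_4$ and $k_E^2=k_4^2+k_T^2$. The Wick rotation
crosses no pole, since $k_z=0$.

The transform of $\av{A_z^aA_z^a}_1$ is then
$-g^2C_F\tau/(k_E^2+m_g^2)^2$. The two long sides supply a factor
$-(g^2/2N)(1-\cos\mathbf k_T\cdot\mathbf b)$ per unit length. Hence
\begin{equation}
\label{eq:V1}
  V_1=\frac{4g^4C_F}{N}\int\frac{\dd k_4\,\dd^2\mathbf k_T}{(2\pi)^3}\,
  \frac{1-\cos\mathbf k_T\cdot\mathbf b}{(k_E^2+m_g^2)^2}\;
  \frac{P_z^2k_T^2-M^2k_4^2}{k_E^4+4E^2k_4^2}+O(g^6).
\end{equation}
The integral converges absolutely, and I have removed the UV cutoff.

To see that it is non-zero, let $|P_z|$ be large. The $M^2$ term is
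$O(1/E^2)$. In the other term we put $k_4=v/2E$ and use
$\int\dd v\,k_T^2/(k_T^4+v^2)=\pi$. By dominated convergence, the
order-$g^4$ term of $V_1/|P_z|$ tends to
\begin{equation}
\label{eq:sigma}
  \sigma(b)=\frac{g^4C_F}{N}\int\frac{\dd^2\mathbf k_T}{(2\pi)^2}\,
  \frac{1-\cos\mathbf k_T\cdot\mathbf b}{(k_T^2+m_g^2)^2}\ >\ 0 .
\end{equation}

\subsection{Vacuum factor}

We use Euclidean Dirac matrices, and write $\Phi_{0\mu}$ for the value of
$\Phi_0$ when $\Gamma=\gamma_\mu$. To show that it is non-zero, it is
enough to evaluate it in the limit of large cutoff and small masses. The
quark propagator is then $S(x)=\slashed x/(2\pi^2x^4)$, and the lowest
order is
\begin{equation}
\label{eq:tree}
  \Phi_{0\mu}=\frac{2N\,w_\mu}{\pi^2|w|^4}+O(g^2).
\end{equation}
Together with Eq.\ (\ref{eq:sigma}), this shows that \emph{the equal-time
ratio with $\gamma^z$ diverges linearly at order $\alpha_s^2$}, for
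$\zeta\ne0$.

For the light-front choice, Eq.\ (\ref{eq:tree}) gives nothing, because
$w^+=0$. Let $\theta$ be the angle between $w$ and $n$, and write
$n=\hat w\cos\theta+\hat e\sin\theta$, with $\hat e$ a unit vector
perpendicular to $w$. By (\ref{eq:four}), $\Phi_{0\mu}$ lies in the plane
of $\hat w$ and $\hat e$. Since $\hat e^+=n^+/\sin\theta\neq0$, what we
need is $\hat e\cdot\Phi_0$ at one loop.

The self energies of the quark and of the Wilson line, and the factor
$e^{V_0L}$, give multiples of $w_\mu$. A gluon from the quark to the jog
gives zero as $L\to\infty$. There remains a gluon from the quark to one
of the long sides. A half line that starts at the origin produces the
potential
\begin{equation}
  a(u)=\int_0^\infty\frac{\dd s}{4\pi^2(u-sn)^2}
      =\frac{\pi-\theta_u}{4\pi^2|u|\sin\theta_u},
\end{equation}
where $\theta_u$ is the angle between $u$ and $n$. Define a vector $G$ by
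\begin{equation}
\label{eq:G}
  \slashed G(y)=\int\dd^4u\;S(y-u)\,\slashed n\,a(u)\,S(u).
\end{equation}
(By axial symmetry the integral contains only $\slashed y$ and
$\slashed n$.) The two long sides have opposite orientations, and
together they contribute
\begin{equation}
\label{eq:sails}
  4g^2NC_F\,\big[G_\mu(w)-G_\mu(-w)\big]
\end{equation}
to $\Phi_{0\mu}$.

The only divergence in Eq.\ (\ref{eq:G}) is a logarithm at $u=0$. We
isolate it by subtracting, for $|u|<|y|/2$, the same integrand with
$S(y-u)$ replaced by $S(y)$. By axial symmetry and $\slashed n^2=1$, the
subtracted term is a multiple of $S(y)$. The remainder converges
absolutely, and in it the cutoff and the masses can be removed by
dominated convergence. In polar coordinates $(r,\theta)$ for $y$,
dimensional analysis now gives
\begin{equation}
  G=\frac{1}{8\pi^4r^3}\Big\{\big[c\ln\Lambda r+f(\theta)\big]\,\hat r
  +h(\theta)\,\hat\theta\Big\},
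\end{equation}
with $c$ a constant.

From $\slashed\partial S=\delta^{(4)}$ we get
$\partial\cdot G=a(y)\,n\cdot y/(2\pi^2r^4)$ for $y\neq0$, that is,
\begin{equation}
  c\sin^2\theta+\big(h\sin^2\theta\big)'
  =(\pi-\theta)\sin\theta\cos\theta
  =\tfrac12\sin^2\theta+\big[\tfrac12(\pi-\theta)\sin^2\theta\big]' .
\end{equation}
The integral (\ref{eq:G}) grows at most logarithmically near the axis, so
$h\sin^2\theta$ vanishes at $\theta=0$ and $\pi$. It follows that $c=1/2$
and $h=(\pi-\theta)/2$. At both $w$ and $-w$ we have
$\hat\theta=-\hat e$, and the polar angles are $\theta$ and $\pi-\theta$.
Therefore (\ref{eq:sails}) gives
\begin{equation}
\label{eq:oneloop}
  \hat e\cdot\Phi_0=-\frac{\alpha_sNC_F}{\pi^3}\,
  \frac{\pi-2\theta}{|w|^3}+O(\alpha_s^2).
\end{equation}
For the light-front choice, $|w|=w_T$ and $\cos\theta=\zeta/w_T$. So this
is non-zero for $0<|\zeta|<w_T$.

The order-$\alpha_s^3$ coefficient of $L$ in Eq.\ (\ref{eq:main}) is thus
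a product of two functions of $\zeta$. Fix $w_T$. We choose the masses
small enough, then $|P_z|$ large enough, and then $\Lambda$ large enough.
The first function is then non-zero at some $\zeta$, by Eq.\
(\ref{eq:oneloop}). The second, $V_1$, is non-zero at $\zeta=0$, where
the kinematics are those of Eq.\ (\ref{eq:V1}). Both are analytic in
$|\zeta|<w_T$, by Eq.\ (\ref{eq:alpha}), so their product has only
isolated zeros. Hence \emph{the ratio defined in \cite{Collins:2008}
diverges linearly at order $\alpha_s^3$}.

None of these graphs has a gluon self-coupling. Apart from color factors,
the same divergence therefore occurs in an Abelian theory, where the
gluon mass is compatible with gauge invariance.

\subsection{Meaning of the divergence}

The quantity $\sigma(b)$ in Eq.\ (\ref{eq:sigma}) is the familiar
two-gluon cross section of a color dipole on a quark \cite{dipole}. A
beam of density $n_B$ has $\eps=n_B/2E$. At high energy the factor
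$e^{-\eps V_1L}$ then becomes $e^{-n_B\sigma L/2}$, which is the Glauber
attenuation of a dipole amplitude. This checks the sign and the
normalization of Eq.\ (\ref{eq:V1}). Attenuation of a space-like Wilson
loop is also well known in a plasma \cite{CaronHuot}.

A target of definite momentum is spread along the whole Wilson line, and
so it acts as a medium. It attenuates the vacuum expectation value of the
operator. The subtraction in Eq.\ (\ref{eq:av}) removes only the
unattenuated value, and the difference grows with $L$. For an exactly
light-like line, $n^+=w^+=0$, the operator with $\gamma^+$ has no vacuum
expectation value, and the problem does not arise.

\section{Modified parton density}

\subsection{Wilson loop evaluated in the target}

A different choice of vacuum factor cannot help, if it is to be the same
for all flavors. To give a finite non-singlet density, it must agree with
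$\sqrt{\av{W_{2L}}_0}$ up to a convergent multiple, and then the term
linear in $L$ survives.

Equation (\ref{eq:exp}) shows what to do instead. We evaluate \emph{both}
the staple and the loop in the presence of the target, and remove the
vacuum term only after forming the ratio. That is, we take the
coefficient of $\eps$ in $\av{O_L}_\eps/\sqrt{\av{W_{2L}}_\eps}$:
\begin{equation}
\label{eq:new}
  \boxed{\;F(L)=\frac{1}{\sqrt{\av{W_{2L}}_0}}
  \left[\av{O_L}_1-\frac12\,\av{O_L}_0\,
  \frac{\av{W_{2L}}_1}{\av{W_{2L}}_0}\right].\;}
\end{equation}
The exponentials in Eq.\ (\ref{eq:exp}) cancel, including their
order-$\eps$ parts. So in both settings, and for every flavor and every
$\Gamma$,
\begin{equation}
\label{eq:limit}
  F(L)=\frac{1}{\sqrt{Z_0}}\left[\Phi_1-\frac{Z_1}{2Z_0}\,\Phi_0\right]
  +O(e^{-\kappa L}).
\end{equation}
The modified parton density is obtained by using $\lim F(L)$ in place of
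$\lim R(L)$ in the Fourier transform. Whenever a symmetry makes
$\av{O_L}_0$ vanish, $F(L)=R(L)$ at every $L$.

A second purpose of the loop factor in \cite{Collins:2008} was to cancel
gluons attached to the jog. Equation (\ref{eq:new}) does this for the
gluons from the target too, when the target is unpolarized and moves
along $z$ in the frame of the staple. A rotation by $\pi$ in the
Euclidean $(z,t)$ plane, followed by charge conjugation, then exchanges
the two ends of the loop and leaves the target unchanged. So
$\bar\chi=\chi$ in Eq.\ (\ref{eq:constants}), and
$\Phi_\eps/\sqrt{Z_\eps}=\phi/\sqrt{1-B'}$, in which the far block does
not appear.

\subsection{Implications}

Lattice results for non-singlet densities need no change. For a single
flavor, $\gamma^0$ and $\gamma^z$ are usually regarded as interchangeable
\cite{Ji:2019}, but only $\gamma^0$ is protected from the divergence. The
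new hadronic quantity in Eq.\ (\ref{eq:new}) is the correlation of the
Wilson loop with the hadron two-point function, both of which are already
computed on each configuration.

The proofs also apply to gluon densities. The only property of the color
representation that we used is that its product with its conjugate
contains one singlet. For an adjoint line, Eq.\ (\ref{eq:V1}) is
multiplied by $C_A/C_F$. For the equal-time operator
$\sum_{i=x,y}F_{zi}^a\,U_L^{ab}F_{zi}^b$, the lowest-order vacuum factor
is
\begin{equation}
  \Phi_0=-(N^2-1)\,(2\partial_z^2+\partial_T^2)\,\frac{1}{4\pi^2|w|^2}
        =-\frac{2(N^2-1)\,\zeta^2}{\pi^2|w|^6}.
\end{equation}
So this density also needs the subtraction, from order $\alpha_s^2$. The
operator with $F_{0i}$ and $F_{zi}$ is odd under time reflection and does
not.

In coordinate space, the divergent term for $\gamma^z$ is proportional to
$|P_z|$, like the leading-power matrix element. But the Fourier transform
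of Eq.\ (\ref{eq:tree}) with respect to $\zeta$, at momentum $xP_z$,
contains a factor $e^{-|xP_z|b}$. At this order the term is therefore
invisible in an expansion in powers of $1/P_z$ at fixed $x\ne0$ and $b$,
and there is no conflict with the leading-power matching of
\cite{Ji:2019,Ebert:2022}. What fails is the limit $L\to\infty$ at finite
momentum. The suppression is absent when $|xP_z|\,b\lesssim1$.

\section{Summary and outlook}

The dependence of an unintegrated parton density on the length of its
Wilson line exponentiates, with a potential that is shifted by the
target. Division by a vacuum Wilson loop gives a finite limit exactly
when the product of this shift and the vacuum expectation value of the
operator vanishes. That covers the non-singlet densities. It does not
cover the single-flavor densities with $\gamma^z$ or $\gamma^+$, which
diverge at orders $\alpha_s^2$ and $\alpha_s^3$. Evaluating the loop in
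the target, Eq.\ (\ref{eq:new}), gives exponential convergence in every
case.

The convergence results are for a fixed UV cutoff and a fixed separation
$w$, with the staple in a space-like plane. I have not treated the
removal of the cutoff, the Fourier integral, or the region
$|n\cdot w|\ge w_T$ of the light-front choice. The non-perturbative proof
assumes non-degenerate ground states, and it keeps the source times and
the transverse size of the lattice fixed. Uniformity in these parameters
is not proved, and $V_1\Phi_0\ne0$ has been shown only in perturbation
theory. Its size for a real hadron can be measured on the lattice, from
the slope in $L$ of $\av{W_{2L}}_1/\av{W_{2L}}_0$ and the vacuum
expectation value of the staple operator.

\begin{thebibliography}{99}

\bibitem{Collins:2008}
J.~Collins, \emph{Rapidity divergences and valid definitions of parton
densities}, PoS LC2008 (2008) 028 [arXiv:0808.2665].

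\bibitem{Ji:2018}
X.~Ji, L.-C.~Jin, F.~Yuan, J.-H.~Zhang and Y.~Zhao,
Phys.\ Rev.\ D \textbf{99} (2019) 114006 [arXiv:1801.05930].

\bibitem{Ji:2019}
X.~Ji, Y.~Liu and Y.-S.~Liu, \emph{Transverse-momentum-dependent parton
distribution functions from large-momentum effective theory},
arXiv:1911.03840.

\bibitem{Spanoudes:2024}
G.~Spanoudes, M.~Constantinou and H.~Panagopoulos, \emph{Renormalization
of asymmetric staple-shaped Wilson-line operators in lattice and
continuum perturbation theory}, arXiv:2401.01182.

\bibitem{Chay:2026}
J.~Chay, \emph{Soft factor of quasi-TMDPDFs from the soft limit of the
quasi beam function}, arXiv:2610.33638.

\bibitem{Gatheral}
J.~G.~M.~Gatheral, Phys.\ Lett.\ B \textbf{133} (1983) 90;
J.~Frenkel and J.~C.~Taylor, Nucl.\ Phys.\ B \textbf{246} (1984) 231.

\bibitem{Pobylitsa}
P.~V.~Pobylitsa, \emph{Inequalities for Wilson loops, cusp singularities,
area law and shape of a drum}, hep-th/0702123.

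\bibitem{Ebert:2022}
M.~A.~Ebert, S.~T.~Schindler, I.~W.~Stewart and Y.~Zhao,
\emph{Factorization connecting continuum and lattice TMDs},
arXiv:2201.08401.

\bibitem{Tan:2026}
J.-X.~Tan et al., \emph{Lattice QCD determination of isovector nucleon
unpolarized TMDPDF and its EIC lepton-jet signatures}, arXiv:2612.04059.

\bibitem{Avkhadiev:2026}
A.~Avkhadiev, Y.~Fu, P.~E.~Shanahan, M.~L.~Wagman and Y.~Zhao,
\emph{First constraints on the nonperturbative gluon Collins-Soper
kernel}, arXiv:2607.24587.

\bibitem{Collins:2011}
J.~Collins, \emph{New definition of TMD parton densities},
arXiv:1107.4123.

\bibitem{Li:2014}
H.-n.~Li and Y.-M.~Wang, \emph{Non-dipolar Wilson links for
transverse-momentum-dependent wave functions}, arXiv:1410.7274.

\bibitem{ADM}
T.~Appelquist, M.~Dine and I.~J.~Muzinich, Phys.\ Rev.\ D \textbf{17}
(1978) 2074; N.~Brambilla, A.~Pineda, J.~Soto and A.~Vairo,
\emph{Potential NRQCD: an effective theory for heavy quarkonium},
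hep-ph/9907240.

\bibitem{Nakanishi}
N.~Nakanishi, \emph{Graph Theory and Feynman Integrals}
(Gordon and Breach, 1971).

\bibitem{OZ}
M.~Campanino, D.~Ioffe and Y.~Velenik,
Probab.\ Theory Relat.\ Fields \textbf{125} (2003) 305.

\bibitem{Luscher}
M.~L\"uscher, Commun.\ Math.\ Phys.\ \textbf{54} (1977) 283.

\bibitem{dipole}
N.~N.~Nikolaev and B.~G.~Zakharov, Z.\ Phys.\ C \textbf{49} (1991) 607.

\bibitem{CaronHuot}
S.~Caron-Huot, Phys.\ Rev.\ D \textbf{79} (2009) 065039
[arXiv:0811.1603].

\end{thebibliography}

\end{document}
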